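\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Wreath Products of Homology Spheres]{Wreath Products of Homology Spheres\\
without the Double Suspension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joswig and Lutz obtained vertex-transitive non-PL spheres as wreath products of homology spheres. Their proof
rests on the double suspension theorem. A wreath product, however, is suspended many more than two times, and
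in that range a short and direct shrinking argument suffices. This proves their result in full, without the
theorems of Cannon and Edwards.
\end{abstract}

\maketitle

\section{Introduction}

Joswig and Lutz~\cite{JL} introduced the wreath product $\partial\Delta_d\wr K$ of a simplicial complex~$K$ as
a source of highly symmetric triangulations. Their main result is that $\partial\Delta_d\wr K$ is a non-PL
sphere whenever $d\ge1$ and $K$ is a non-spherical homology sphere, and that it inherits vertex-transitivity
from~$K$. Lutz's $17$-vertex triangulations of the Poincar\'e sphere then give vertex-transitive non-PL spheres
in all dimensions $17d+3$. In the same way, $\ZZ$-acyclic complexes give contractible ones.

The proof in~\cite{JL} has two parts. The first writes the wreath product as an iterated suspension, by way of
one-point suspensions and reduced joins; see also \cite{ProvanBillera,BBCG,Ayzenberg}. The second part, which
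holds the difficulty, is the double suspension theorem of Edwards~\cite{EdwardsSusp} and Cannon~\cite{Cannon}.
The standard proof of that theorem presents the double suspension as a cell-like image of a manifold, checks
the disjoint disks property, and applies Edwards' cell-like approximation theorem
\cite{EdwardsApprox,Daverman}. This last step uses general position for wild compacta, a reduction to
$0$-dimensional decompositions, their amalgamation into null sequences, and an induction of engulfing type.

The aim of this note is to do without all of this. If $K$ is a non-spherical homology $(e-1)$-sphere, then its
wreath product is a suspension of order at least $2e+4$. So we may shrink over a torus of dimension $2e+3$.
Cut this torus along the level where the median of the absolute values of the coordinates is halfway. Both
halves consist of handles of large codimension, and over each handle the shrinking is done by a shear and a
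radial stretch. The only sets we ever have to collapse are cellular ones.

Like the standard proof, ours needs a manifold to start from. We take a contractible manifold bounded by~$K$,
which exists by theorems of Kervaire and Freedman. For $e=4$ this is a deep result, but it concerns the existence
of the manifold and does none of the shrinking. (Cannon and Edwards, who worked before Freedman, built a
$5$-dimensional substitute.) We do not obtain the double suspension theorem itself, only the higher
suspensions that wreath products require.

Several devices are borrowed. Shrinking with the help of Euclidean factors goes back to Bing and to Andrews and
Curtis~\cite{AndrewsCurtis}. The shear is Klee's trick~\cite{Klee}. The idea of first collapsing the sets which
meet a given subspace is Edwards', and the spacing of the radii in Lemma~\ref{lem:ball} is Bing's; for both
see~\cite{EdwardsApprox}. The use of two complementary skeleta is due to Stallings~\cite{Stallings}, and gaining
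control from covers of a torus is familiar from Kirby and Siebenmann~\cite{KS}. What appears to be new is their
combination with the median cut and with Lemma~\ref{lem:round}.

\section{The Combinatorial Construction}

\begin{defn}
Let $K$ be a simplicial complex with vertex set $[n]=\{1,\dots,n\}$, and let $d\ge1$. The \emph{wreath product}
$\partial\Delta_d\wr K$ has the vertex set $[n]\times\{0,\dots,d\}$. A set $S$ of vertices is a face if those $i$
for which $S$ contains the whole row $\{i\}\times\{0,\dots,d\}$ form a face of~$K$.
\end{defn}

The maximal such sets are the facets listed in~\cite{JL}. The next proposition is known from~\cite{JL}; we
replace the iteration used there by one formula.

\begin{prop}\label{prop:wreath}
The complex $\partial\Delta_d\wr K$ is homeomorphic to the $nd$-fold suspension of~$K$, and it contains $K$ as
the link of a face. It is vertex-transitive if $K$ is.
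\end{prop}
\begin{proof}
In barycentric coordinates, a point of $\partial\Delta_d\wr K$ is a non-negative matrix $(x_{ij})$ with sum~$1$
whose vector of row minima $m_i=\min_j x_{ij}$ is supported on a face of~$K$. Each row of $(x_{ij}-m_i)$ has a
zero. Hence
\[(x_{ij})\longmapsto\bigl(((d+1)m_i)_i,\ (x_{ij}-m_i)_{ij}\bigr)\]
is a homeomorphism onto $K*(\partial\Delta_d)^{*n}\cong K*S^{nd-1}$, with inverse given by adding the minima
back. The link of $[n]\times\{1,\dots,d\}$ is~$K$. Finally, the automorphisms of $K$ act on the set of rows, and
each row can be permuted freely.
\end{proof}

The suspension of a $\ZZ$-acyclic complex is simply connected and $\ZZ$-acyclic, hence contractible. This
already gives the contractible examples of~\cite{JL}.

\begin{cor}
If $K$ is $\ZZ$-acyclic, then $\partial\Delta_d\wr K$ is contractible. In particular, Lutz's vertex-transitive
$\ZZ$-acyclic complex $K_3$ of dimension~$5$ on $30$ vertices~\cite{Lutz} yields vertex-transitive contractible
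complexes of dimension $30d+5$ on $30(d+1)$ vertices for all $d\ge1$.
\end{cor}

\section{High Suspensions of Homology Spheres}

Throughout this section $e\ge4$, and $H$ is a \emph{homology $(e-1)$-sphere}, that is, a closed topological
manifold with the integral homology of $S^{e-1}$. We put $p=e+1$. Besides the basic theory of regular
neighborhoods~\cite{RS} and shellings~\cite{Bjoerner}, we use the following facts.

\begin{itemize}
\item[(A)] $H$ is the boundary of a compact contractible topological $e$-manifold~$W$
  \cite{Kervaire,KS,Freedman,FQ}.
\item[(B)] If $E$ is a contractible open topological $e$-manifold, then $E\times\RR\cong\RR^p$
  \cite{Stallings,Luft,Siebenmann}.
\item[(C)] Bing's criterion~\cite{Bing,Daverman}: Let $f\colon M\to Q$ be a continuous surjection of compact
  metric spaces. Suppose that for each $\eps>0$ there is a homeomorphism $h$ of~$M$ such that $fh$ is
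  $\eps$-close to~$f$ and all sets $h(f^{-1}(q))$ have diameter less than~$\eps$. Then $M\cong Q$.
\item[(D)] An increasing union of open $k$-cells is an open $k$-cell~\cite{BrownUnion}.
\item[(E)] Any two PL embeddings of a compact $j$-dimensional polyhedron into a PL sphere of dimension at least
  $2j+2$ are PL ambient isotopic. This is general position~\cite{Gugenheim}.
\end{itemize}

Fix a metric on~$W$ and a collar $H\times[0,1]$ of $\partial W=H\times\{0\}$. A \emph{core} is a set
$W\setminus(H\times[0,r))$ with $0<r<1$. Each core is homeomorphic to~$W$. We write $N'\Subset N$ for
$N'\subset\inter N$. Fix one core~$X$, so that $W/X$ is the cone over~$H$. In a product of $W$ with another
space, the sets $X\times\{t\}$ are called \emph{fibers}. These are the sets to be shrunk. A map \emph{varies by
less than~$\delta$} on a set if the image of that set has diameter less than~$\delta$. The symbol $|\cdot|$
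denotes the $\ell^1$-norm.

\subsection{Shrinking over a Ball}

We begin with the usual collapse of a cellular set~\cite{BrownSchoenflies}.

\begin{lem}\label{lem:collapse}
Let $N'\Subset N$ be cores. There is a compactly supported homotopy $\phi_\tau$, $0\le\tau\le1$, of
$\inter N\times\RR$ such that $\phi_0=\id$, each $\phi_\tau$ with $\tau<1$ is a homeomorphism, and
$N'\times\{0\}$ is the full preimage of a point under~$\phi_1$.
\end{lem}
\begin{proof}
By~(B), applied to cores slightly larger than~$N'$, the set $N'\times\{0\}$ is the intersection of relatively
compact open cells $O_1,O_2,\dots$ in $\inter N\times\RR$ with $\overline{O_{i+1}}\subset O_i$. Let $g_0=\id$
and $g_i=g_{i-1}c_i$, where $c_i$ is a radial compression, compactly supported in~$O_i$, which is so strong that
$\diam g_i(O_{i+1})<1/i$. Perform these compressions one after the other by isotopies, during the time interval
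$[0,1)$. From the $i$-th stage on, all maps agree with $g_i$ outside $O_{i+1}$ and send $O_{i+1}$ onto
$g_i(O_{i+1})$. So they converge uniformly, and the limit $\phi_1$ is as required.
\end{proof}

Over a $p$-dimensional ball, the fibers can be made small in every direction but the angular one.

\begin{lem}\label{lem:ball}
Let $N$ be a core with $X\Subset N$, let $B=\{v\in\RR^p:|v|<1\}$, and let $\delta>0$. There is a compactly
supported isotopy $h_\tau$ of $\inter N\times B$, with $h_0=\id$, such that on the image of each fiber
under~$h_1$ the coordinates $(x,v)$ satisfy:
\begin{enumerate}
\item $|v|$ varies by less than~$\delta$;
\item either $x$ varies by less than~$\delta$, or $|v|>1-\delta$ throughout.
\end{enumerate}
\end{lem}
\begin{proof}
Put $E=\inter N$, and identify $E\times\RR$ with $\RR^p$ by~(B). Translations of $\RR^p$ will be cut off: we use
$z\mapsto z+b(z)w$, where the compactly supported function $b$ equals~$1$ on a large ball and has a small
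Lipschitz constant. For any bounded set of vectors~$w$, one function $b$ makes all these maps homeomorphisms.

\emph{Collapsing.} Write the points of $E\times\RR^p=E\times E\times\RR$ as $(x,y,r)$. Take $\phi_\tau$ from
Lemma~\ref{lem:collapse} for $X\Subset N$, and a compactly supported function $\chi\colon E\to[0,1]$ with
$\chi^{-1}(1)=X$. For each fixed~$y$, apply $\phi_{\chi(y)}$ to $(x,r)$, followed by the translation which
returns $\phi_{\chi(y)}(y,0)$ to $(y,0)$. This defines a compactly supported map~$g_1$. In the slice of~$y$, the
preimage of $(y,0)$ is the fiber $X\times\{0\}$ if $y\in X$. If $y\notin X$, it is the point $(y,0)$ itself,
which lies in no fiber. Hence a fiber whose image meets the diagonal $\{(y,y,0):y\in E\}$ is mapped to a single
point.

\emph{Shearing.} Choose a compact set $C\subset E$ with $g_1(X\times\RR^p)\subset C\times\RR^p$, and a compactly
supported function $\kappa\colon E\to[0,1]$ which is~$1$ on~$C$. Let $g_2$ translate each $\{x\}\times\RR^p$ by
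$-\kappa(x)$ times the vector $(x,0)\in E\times\RR=\RR^p$. Over~$C$, this takes the diagonal to the slice $v=0$.
So if one of the sets $F_t=g_2g_1(X\times\{t\})$ meets $E\times\{0\}$, then it is a point. After rescaling
$\RR^p$ we may assume that all the supports lie in $E\times B$.

\emph{Stretching.} The sets $F_t$ depend continuously on $t\in\overline B$. Given $\rho>0$, consider those
$F_t$ which meet $\{|v|\ge\rho\}$ or on which $x$ varies by at least~$\delta$. Their union is compact and misses
$E\times\{0\}$. For an integer $m>2/\delta$ we can therefore choose successively radii
$1=\rho_0>\rho_1>\dots>\rho_m=0$ with the following property: if $F_t$ meets $\{|v|\le\rho_i\}$ and $i\ge1$, then
$F_t$ lies in $\{|v|<\rho_{i-1}\}$, and $x$ varies by less than~$\delta$ on~$F_t$. Let $\gamma$ be a homeomorphism
of $[0,1]$ which is the identity near~$1$ and satisfies $\gamma(\rho_i)=1-i/m$. Let $g_3$ move $v$ radially,
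changing its norm to $\kappa(x)\gamma(|v|)+(1-\kappa(x))|v|$. Then all the sets $g_3(F_t)$ satisfy (1) and~(2).

Since $\overline B$ is compact, these strict inequalities persist if $\chi$ is replaced by $(1-\eta)\chi$ for a
small $\eta>0$, while $g_2$ and $g_3$ are kept. Now $h_1=g_3g_2g_1$ is a compactly supported homeomorphism of
$E\times B\cong\RR^{e+p}$, and Alexander's formula $h_\tau(z)=\tau h_1(z/\tau)$ gives the isotopy.
\end{proof}

\subsection{Round Coordinates}

For a vector~$u$ let $s_1(u)\ge s_2(u)\ge\cdots$ be the absolute values of its coordinates in decreasing order.
The angular direction in Lemma~\ref{lem:ball} is harmless for functions which depend on $v$ only through~$|v|$.
We now bring two of the functions~$s_j$ into this form, up to a small error.

\begin{lem}\label{lem:round}
Let $0\le l\le p$ and $0<\delta<1/2$. There are a homeomorphism
$\psi\colon\RR^{l+1}\times\RR^p\to\RR^{p+l+1}$ and a continuous function $\beta$ on $\RR^{l+1}$ such that
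$u=\psi(y,v)$ satisfies
\[s_1(u)=|y|+|v|\qquad\text{and}\qquad\bigl|\,s_{l+1}(u)-\beta(y)-|v|\,\bigr|\le\delta\,s_1(u).\]
\end{lem}
\begin{proof}
We define $\psi$ from the sphere $S'=\{|y|+|v|=1\}=S^l*S^{p-1}$ to the boundary $S=\{s_1=1\}$ of the cube, and
extend homogeneously. For $l=0$ any homeomorphism will do, with $\beta(y)=|y|$. So let $l\ge1$.

The function $\theta=s_{l+1}$ maps the barycentric subdivision of~$S$ simplicially to $[0,1]$. Thus
$\{\theta\le1/2\}$ is a regular neighborhood of $L=\theta^{-1}(0)$, and $L$ is the subdivided $(l-1)$-skeleton
of the cross-polytope. This skeleton is shellable. Deleting the interiors of those facets which a shelling
attaches along their entire boundary leaves a collapsible complex. Its derived neighborhood $D$ in~$S$ is a PL
ball, and $L\setminus\inter D$ consists of disjoint $(l-1)$-balls. Replace $L\cap D$ by the cone in~$D$ over
$L\cap\partial D$. This turns $L$ into a bouquet $L_0$ of $(l-1)$-spheres. As $L\cup D$ collapses both to~$L$ and
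to~$L_0$, these two have a common regular neighborhood.

The same bouquet embeds in~$S^l$, say as a full subcomplex $L'$ of a subdivision. Triangulate $S'$ as a join,
and let $\theta'\colon S'\to[0,1]$ be the simplicial map with zero set~$L'$. Then $\theta'(y,v)=\beta(y)+|v|$,
where $\beta$ is the homogeneous extension of $\theta'|_{S^l}$. Since $\dim S=p+l\ge2(l-1)+2$, fact~(E) gives a
PL homeomorphism $S'\to S$ taking $L'$ to~$L_0$. By the uniqueness of regular neighborhoods, there is then a
homeomorphism $\psi_0\colon S'\to S$ taking $\{\theta'\le1/2\}$ onto $\{\theta\le1/2\}$.

The segments which join $\theta^{-1}(0)$ to $\theta^{-1}(1)$ within simplices identify $\{0<\theta<1\}$ with
$\theta^{-1}(1/2)\times(0,1)$. Rescaling them identifies $\{\theta\le\delta\}$ with $\{\theta\le1/2\}$, and
$\{\theta\ge1-\delta\}$ with $\{\theta\ge1/2\}$. The same holds for~$\theta'$. Under these identifications, let
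$\psi$ be $\psi_0$ on the two outer pieces and $\psi_0\times\id$ on
$(\theta')^{-1}(1/2)\times[\delta,1-\delta]$. Then $|\theta\psi-\theta'|\le\delta$.
\end{proof}

\subsection{Shrinking over a Torus}

Let $T=(\RR/2\ZZ)^{2p+1}$. We represent its coordinates in $[-1,1]$, so that the functions
$s_j\colon T\to[0,1]$ are defined, and $s_{p+1}$ is the median. A \emph{region} is a set $U=\sigma^{-1}(I)$,
given together with a tuple $\sigma$ of some of the~$s_j$ and a product $I$ of intervals which are open in
$[0,1]$. The empty tuple gives the region~$T$, with $I$ a point.

\begin{defn}
Let $U=\sigma^{-1}(I)$ be a region. Consider a number $\eps>0$, a core $N$ with $X\Subset N$, and a continuous
map $\Lambda\colon N\times\overline I\to W$. Put $\lambda(x,t)=\Lambda(x,\sigma(t))$, and call
$b\in\overline I$ \emph{bad} if $\diam\Lambda(N\times\{b\})\ge\eps$. The region $U$ is \emph{shrinkable} if the
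following holds for all $\eps$, $N$, and~$\Lambda$ whose bad points lie in~$I$: there is a compactly supported
homeomorphism $h$ of $\inter N\times U$ such that $\lambda h$ varies by less than $2\eps$ on each fiber.
\end{defn}

Note that the bad points form a compact set. Let $a_j=1-j/(2p+2)$, so that $1>a_1>\dots>a_{p+1}=1/2$. For
$0\le i\le p$ we define the regions
\[A_i=\{s_1>a_1,\ \dots,\ s_i>a_i,\ s_{p+1}<1/2\}\qquad\text{and}\qquad U_i=A_i\cap\{s_{i+1}<a_{i+1}\}.\]
For $i=p$ no condition is added, and $U_p=A_p$. The region $A_0$ is one half of the torus, and $U_i$ is the union
of its $i$-handles.

\begin{lem}\label{lem:handle}
Each region $U_i$ is shrinkable.
\end{lem}
\begin{proof}
A point of $U_i$ has $i$ coordinates of absolute value greater than~$a_i$, and the others have absolute value less
than $a_{i+1}$. Thus, with $l=p-i$, the region $U_i$ is a finite disjoint union of open sets $\Omega\times V$,
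where $\Omega$ is open in $(\RR/2\ZZ)^i$ and
\[V=\{u\in\RR^{p+l+1}:\ s_1(u)<a_{i+1},\ s_{l+1}(u)<1/2\}.\]
We treat these sets separately. The entries of $\sigma(\omega,u)$ are $s_1(u)$, $s_{l+1}(u)$, and functions
of~$\omega$.

The set $Z$ of all $t\in\Omega\times V$ with $\sigma(t)$ bad is compact. Choose $0<\delta<1/2$ so small that
$s_1(u)<a_{i+1}-4\delta$ and $s_{l+1}(u)<1/2-4\delta$ on~$Z$, and that $\Lambda(x,b)$ moves by less than $\eps/2$
when $x$ and each entry of~$b$ move by at most~$3\delta$. Write $u=\psi(y,v)$ as in Lemma~\ref{lem:round}. Take a
compactly supported function $\mu\colon\Omega\to[0,1]$ which is~$1$ on the projection of~$Z$, and put
\[\rho(\omega,y)=\mu(\omega)\cdot\max\bigl\{0,\ \min\{a_{i+1}-|y|,\ 1/2-\beta(y)\}-2\delta\bigr\}.\]
Then $\rho<1$, the tube $\{|v|<\rho\}$ has compact closure in $\Omega\times V$, and $|v|<\rho-\delta$ on~$Z$.

For each $(\omega,y)$ with $\rho>0$, apply to $(x,v)$ the map $h_\tau$ of Lemma~\ref{lem:ball}, with
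$\tau=\min\{1,\rho/\delta\}$ and with $B$ rescaled to radius~$\rho$. Extended by the identity, this is a compactly
supported homeomorphism~$h$.

Let $F$ be the image of a fiber. On~$F$ the coordinates $\omega$ and $y$ are constant, and $|v|$ varies by at
most~$\delta$; this is clear if $\rho<\delta$ and follows from~(1) otherwise. Hence each entry of $\sigma$ varies
by at most $3\delta$ on~$F$. Pick a point $(x_0,t_0)\in F$. If $t_0\in Z$, then $\rho>\delta$, and
$|v|<(1-\delta)\rho$ at this point. By~(2), $x$ varies by less than~$\delta$ on~$F$, and so
$\diam\lambda(F)\le\eps/2$. If $t_0\notin Z$, then $\Lambda(N\times\{\sigma(t_0)\})$ has diameter less
than~$\eps$, and $\lambda(F)$ lies within $\eps/2$ of this set. In both cases $\diam\lambda(F)<2\eps$.
\end{proof}

Next we cut a region along a level set of some~$s_j$. The price is that $\Lambda$ acquires one more variable.

\begin{lem}\label{lem:cut}
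Let $U=\sigma^{-1}(I)$ be a region, and let $a\in(0,1)$ lie in the closure of no factor of~$I$. If the regions
$U_-=U\cap\{s_j<a\}$ and $U_+=U\cap\{s_j>a\}$, with the tuple $(\sigma,s_j)$, are shrinkable, then so is~$U$.
\end{lem}
\begin{proof}
Choose an open interval $J\subset(0,1)$ around~$a$ which misses all factors of~$I$, and identify $(J,a)$ with
$(\RR,0)$. The translations of~$J$ extend by the identity to a flow on $[0,1]$. Let it act on~$T$ through the
absolute values of all coordinates at once. As it preserves their order, it leaves $U$ and $\sigma|_U$ invariant
and gives a product structure
\[U\cap s_j^{-1}(J)\ \cong\ J\times\bigl(U\cap s_j^{-1}(a)\bigr),\qquad t\leftrightarrow(r,z),\]
with $r=s_j(t)$ and $\sigma(t)=\sigma(z)$.

Let $\eps$, $N$, and $\Lambda$ be given. Choose a core $N'$ with $X\Subset N'\Subset N$. Regard the homotopy
$\phi_\tau$ of Lemma~\ref{lem:collapse} as acting on $\inter N\times J$, extend it by the identity to
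$N\times[0,1]$, and let $\xi_\tau$ be its first component. Since $\xi_1$ is constant on $N'\times\{a\}$, there is
a $\tau_0<1$ such that $x\mapsto\Lambda(\xi_{\tau_0}(x,a),b)$ varies by less than~$\eps$ on~$N'$ for all
$b\in\overline I$. Take $\chi\colon\overline I\to[0,\tau_0]$ with compact support in~$I$ and with value $\tau_0$ at
all bad points. Then
\[q(x,r,z)=\bigl(\phi_{\chi(\sigma(z))}(x,r),\,z\bigr)\]
extends by the identity to a compactly supported homeomorphism of $\inter N\times U$. We have
\[\lambda q(x,t)=\Lambda'(x,\sigma(t),s_j(t)),\qquad\text{where}\quad
\Lambda'(x,b,r)=\Lambda(\xi_{\chi(b)}(x,r),b).\]
Restrict $\Lambda'$ to $x\in N'$. If $(b,r)$ is bad for~$\Lambda'$, then $b$ is bad for~$\Lambda$, and therefore
$b\in I$ and $r\ne a$. So the hypothesis applies to~$\Lambda'$ on both sides of~$a$. It yields homeomorphisms
$h_\pm$ with compact supports in $\inter N'\times U_\pm$. The fibers with $s_j=a$ are not moved by~$h_\pm$, and
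$\lambda q$ varies by less than~$\eps$ on them. Hence $h=q\,h_-h_+$ is as required.
\end{proof}

\begin{prop}\label{prop:torus}
The torus $T$ is shrinkable.
\end{prop}
\begin{proof}
The region $A_p=U_p$ is shrinkable. For $i<p$, the level $s_{i+1}=a_{i+1}$ cuts $A_i$ into $U_i$ and $A_{i+1}$. By
Lemmas \ref{lem:handle} and~\ref{lem:cut} and downward induction, $A_0=\{s_{p+1}<1/2\}$ is shrinkable. The
translation by $(1,\dots,1)$ replaces the median $s_{p+1}$ by $1-s_{p+1}$, so $\{s_{p+1}>1/2\}$ is shrinkable as
well. One more application of Lemma~\ref{lem:cut} finishes the proof.
\end{proof}

\begin{prop}\label{prop:suspension}
For $k\ge2e+4$, the $k$-fold suspension of~$H$ is a sphere.
\end{prop}
\begin{proof}
We check (C) for the quotient map $W\times T\to(W/X)\times T$. Given $\eps>0$, choose a core $N$ with
$X\Subset N$ whose image in $W/X$ has diameter less than~$\eps$. Apply Proposition~\ref{prop:torus} to the inclusion
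$\Lambda\colon N\to W$. We obtain a homeomorphism $h$ of $W\times T$, supported in $\inter N\times T$, such that the
$W$-coordinate varies by less than $2\eps$ on the image of each fiber.

Lift $h$ to the homeomorphism of $W\times\RR^{2p+1}$ which is the identity on the boundary. The lift commutes with
the deck transformations, so it moves the second coordinate by a bounded amount. Conjugate it by
$(x,t)\mapsto(x,t/m)$ for a large integer~$m$, and pass back to $W\times T$. The resulting homeomorphism has the same
properties as~$h$, and in addition it moves the $T$-coordinate by less than~$\eps$. As $\eps$ was arbitrary, (C) gives
$(W/X)\times T\cong W\times T$.

Let $cH$ be the open cone over~$H$. It follows that $cH\times\RR^{2e+3}$ is a manifold, and it has no boundary
because its local homology is that of Euclidean space. The $k$-fold suspension of~$H$ is locally homeomorphic to
$cH\times\RR^{k-1}$, so it is a closed manifold. Removing one pole of the last suspension leaves an open cone. This
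cone is an increasing union of dilates of an open cell around its apex, and hence it is an open cell by~(D). Its
one-point compactification is a sphere.
\end{proof}

\section{Non-PL Wreath Product Spheres}

It remains to see that a wreath product always provides enough suspensions. For a given triangulation one simply
counts its vertices. In general this follows from known lower bounds.

\begin{lem}\label{lem:vertices}
Let $K$ be a simplicial homology $(e-1)$-sphere with $n$ vertices which is not homeomorphic to $S^{e-1}$. Then
$e\ge4$ and $n\ge2e+4$.
\end{lem}
\begin{proof}
Homology spheres of dimension at most~$2$ are spheres. Bagchi and Datta~\cite{BagchiDatta} proved that a simplicial
homology $3$-sphere with at most $11$ vertices is a sphere, which settles $e=4$. Let $e\ge5$. By the topological
Poincar\'e conjecture~\cite{Newman,Freedman}, the perfect group $\pi_1(K)$ is non-trivial, so it needs $g\ge2$
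generators. Murai and Novik~\cite[Theorem~1.1]{MuraiNovik} proved that the number $f_1$ of edges of any connected
closed triangulated $(e-1)$-manifold, $e\ge4$, whose fundamental group needs $g$ generators satisfies
$f_1-en+\binom{e+1}{2}\ge g\binom{e+1}{2}$. With $f_1\le\binom n2$ and $e\ge5$ we get
\[\binom{n-e}{2}\ \ge\ 2\binom{e+1}{2}\ >\ \binom{e+3}{2},\]
and so $n-e\ge e+4$.
\end{proof}

\begin{thm}[Joswig and Lutz~\cite{JL}]
Let $K$ be a simplicial homology $(e-1)$-sphere with $n$ vertices which is not homeomorphic to $S^{e-1}$, and let
$d\ge1$. Then $\partial\Delta_d\wr K$ is a non-PL sphere of dimension $nd+e-1$. It is vertex-transitive if $K$ is.
\end{thm}
\begin{proof}
Since $nd\ge2e+4$, Propositions \ref{prop:wreath} and~\ref{prop:suspension} show that $\partial\Delta_d\wr K$ is a
sphere of the stated dimension and symmetry. All links in a PL sphere are spheres, whereas here $K$ is a link.
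\end{proof}

By Lutz's enumeration, reported in~\cite{JL}, the Poincar\'e homology $3$-sphere has three vertex-transitive
triangulations $\Sigma^1_{17},\Sigma^2_{17},\Sigma^3_{17}$ with $17$ vertices. For these Lemma~\ref{lem:vertices} is
not needed, as $17\ge12=2e+4$.

\begin{cor}
For $i=1,2,3$ and all $d\ge1$, the complex $\partial\Delta_d\wr\Sigma^i_{17}$ is a vertex-transitive non-PL sphere of
dimension $17d+3$.
\end{cor}

\end{document}
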